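\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Lop}{\mathcal L}
\newcommand{\DD}{\mathbb D}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fc}{f^{\mathrm c}}
\newcommand{\fo}{f^{\mathrm o}}

\title[The Feigenbaum spectrum is real]{The period-doubling operator at the Feigenbaum fixed point.\\ Reality and asymptotics of the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mathcal R$ be the period-doubling renormalization operator, $g$ its quadratic fixed point, and $\lambda=-g(1)$. We prove that every nonzero eigenvalue of $D\mathcal R(g)$ is real and simple. This settles the conjecture that the Feigenbaum spectrum is real, which goes back to the computations of Christiansen, Cvitanovi\'c and Rugh (1990). The spectrum consists of Feigenbaum's constant $\delta$, the numbers $\lambda^{2n}$, and one infinite sequence of negative numbers $\mu_n$. We place each $\mu_n$ in an explicit interval and show that $\mu_n=-\lambda^{2n-1}(1+O(0.73^n))$.
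\end{abstract}
\maketitle
\tableofcontents

\section*{Provenance of the ingredients}

\noindent\textbf{Quoted results}. Two facts about $g$ are taken from the literature: certified values of its Taylor coefficients and of $\delta$, and the Herglotz property of its inverse. They are stated as (F1) and (F2) below.

\noindent\textbf{Borrowed ideas}. The description of $D\mathcal R(g)$ as a transfer operator, and the computation of its traces from periodic orbits, come from \cite{AAC,CCR,JMS}. Alkauskas \cite{Al} analyses the Gauss--Kuzmin--Wirsing operator by splitting off the diagonal operator of one branch and bounding Taylor coefficients by positive majorants. We use both devices. His operator has a selfadjoint model, so its spectrum is real from the outset. No such model is available here.

\noindent\textbf{Computations}. Each numerical inequality below concerns the series \eqref{eq:G} or an explicit elementary function. They were obtained by direct calculation, without interval-arithmetic software, and the data needed to repeat them are displayed.

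\section{The operator and the conjecture}

\subsection{Introduction and background}
On even analytic maps of $[-1,1]$ with $\psi(0)=1$, the doubling operator is
\[
(\mathcal R\psi)(x)=\psi(1)^{-1}\,\psi\bigl(\psi(\psi(1)x)\bigr).
\]
Feigenbaum \cite{Fe} and Coullet and Tresser \cite{CT} explained the universality of period doubling through a fixed point $g(x)=G(x^2)$ of $\mathcal R$ with a quadratic maximum. Its existence, uniqueness and hyperbolicity are theorems \cite{La,EW,Su,Mc,Ly}. The unstable eigenvalue $\delta$ gives the rate at which the bifurcations accumulate. The other eigenvalues give the corrections to this scaling, and they are our subject.

\smallskip
\noindent\textbf{(F1)} \cite{La,BOT}. The function $G$ is analytic for $|t|<8$, and $G(t)=1+\sum_{n\ge1} G_nt^n$ with
\begin{equation}\label{eq:G}
\begin{array}{lll}
G_1=-1.5276329970363,&G_2=0.1048151947873,&G_3=0.0267056705252,\\
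G_4=-0.0035274096609,&G_5=8.16009665\cdot10^{-5},&G_6=2.52850842\cdot10^{-5},\\
G_7=-2.5563172\cdot10^{-6},&G_8=-9.65127\cdot10^{-8},&G_9=2.81935\cdot10^{-8},\\
G_{10}=-2.773\cdot10^{-10},&G_{11}=-3.028\cdot10^{-10},&G_{12}=2.67\cdot10^{-11},\\
G_{13}=1.0\cdot10^{-12},&G_{14}=-4\cdot10^{-13}.
\end{array}
\end{equation}
The omitted terms total less than $10^{-13}$ for $|t|\le1$ and less than $10^{-5}$ for $|t|\le3.3$. Further,
\[
\lambda=-g(1)=0.399535280523134\ldots,\qquad \delta=4.669201609102990\ldots,
\]
and $\delta$ is an eigenvalue of $D\mathcal R(g)$. In \cite{BOT} both constants, and $G$ on the disc $|t-1|\le2.5$, are certified to 400 digits.

\smallskip
\noindent\textbf{(F2)} \cite{EL,Ep}. The inverse $U=G^{-1}$, with $U(1)=0$, extends univalently to the plane slit along $(-\infty,-1/\lambda]$ and $[1/\lambda^2,\infty)$. It maps the upper half-plane into the lower one.

\smallskip
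Thus $\varphi=\sqrt U$ is a branch of $g^{-1}$ with positive real part. It is analytic off $(-\infty,-1/\lambda]\cup[1,\infty)$. Put
\[
w=1/\varphi'=g'\circ\varphi,\qquad \varphi_2=\varphi\circ\varphi,\qquad w_2=w\cdot(w\circ\varphi).
\]
The equation $\mathcal Rg=g$ reads
\begin{equation}\label{eq:FE}
\varphi_2(y)=\lambda\varphi(-y/\lambda),\qquad w_2(y)=-w(-y/\lambda).
\end{equation}
Define
\[
(Dv)(y)=-\lambda^{-1}v(-\lambda y),\qquad Mv=w\cdot(v\circ\varphi),\qquad \Lop=D(I+M).
\]
Then $Dy^j=d_jy^j$ with $d_j=(-\lambda)^{j-1}$. Also $\Lop v=\sum_{i=1,2}(v\circ\sigma_i)/\sigma_i'$, where $\sigma_1(y)=-\lambda y$ and $\sigma_2(y)=\varphi(-\lambda y)$.

Both $\sigma_i$ preserve $[-\lambda,1]$ and map the disc $|y|<3/2$ compactly into itself. Hence $D$, $DM$ and $\Lop$ are of trace class on the Hardy space $\mathcal H$ of this disc. Long compositions of the $\sigma_i$ map the disc into any given neighbourhood of $[-\lambda,1]$. So every generalized eigenfunction with nonzero eigenvalue that is analytic near this interval belongs to $\mathcal H$.

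For odd $j$ the function $My^j=2U^{(j+1)/2}/U'$ is analytic in $|y|<1/\lambda$ and vanishes at $1$. By \eqref{eq:FE} we have $DM^2y^j=MDy^j$, and therefore
\begin{equation}\label{eq:trivial}
\Lop(y^j-My^j)=\lambda^{j-1}(y^j-My^j),\qquad j=1,3,5,\ldots
\end{equation}
These are the well-known eigenfunctions produced by changes of coordinate.

The derivative $D\mathcal R(g)$ acts on even functions $h$, analytic near $[-1,1]$, with $h(0)=0$. Writing $h=v\circ g$, one finds
\[
D\mathcal R(g)h=(\Lop v)\circ g+\lambda^{-1}h(1)\,(g-xg').
\]
Here $g-xg'$ corresponds to $j=1$ in \eqref{eq:trivial}, and it equals $1$ at $x=0$. So the nonzero spectrum of $D\mathcal R(g)$, with multiplicities, is that of $\Lop$ with one eigenvalue $1$ removed. By the extension property above, it is the same on the Banach space used by Lanford \cite{La}.

\subsection{Trace formulas}
Let $\Lambda_{\mathbf i}$ be the reciprocal of the derivative of $\sigma_{i_1}\circ\dots\circ\sigma_{i_p}$ at its fixed point. Ruelle's formula \cite{Ru} gives
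\begin{equation}\label{eq:trace}
\Tr\Lop^p=\sum_{\mathbf i\in\{1,2\}^p}\frac{\Lambda_{\mathbf i}^2}{\Lambda_{\mathbf i}-1}.
\end{equation}
We remove the eigenvalues \eqref{eq:trivial} by setting
\[
\Psi(z)=\det(I-z\Lop)\Big/\prod_{j\ \mathrm{odd}}(1-zd_j).
\]
By Lidskii's theorem, $\Psi(z)=\prod(1-z\mu)$, the product being over the remaining eigenvalues $\mu$.

\subsection{Previous conjectures}
Feigenbaum \cite{Fe} first expected the spectrum to consist of $\delta$ and powers of $-\lambda$. Computations then revealed further eigenvalues, among them
\[
-0.123652712,\qquad -0.057307021,\qquad -0.010145805;
\]
see \cite{CCR,Va}. They came out real, although $\Lop$ has no visible symmetry. Three questions arise.
\begin{enumerate}
\item[(i)] \emph{Reality.} Are all eigenvalues real? Gaidashev and Johnson \cite[\S\S1, 5]{GJ} record this as a long-standing conjecture and refer to \cite{CCR} for it.
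\item[(ii)] \emph{Simplicity.} Are they simple?
\item[(iii)] \emph{Size.} Does $\Psi$ have infinitely many zeros, and how are they distributed?
\end{enumerate}
The rigorous results known to us are hyperbolicity, enclosures of $\delta$ and $\lambda$ \cite{BOT}, and general exponential upper bounds for eigenvalues \cite{BJ}. They answer none of these questions.

\section{Main result and proof strategy}

\subsection{The complete spectrum}
\begin{maintheorem}\label{thm}
The nonzero eigenvalues of $D\mathcal R(g)$ are real and algebraically simple. They are
\[
\delta,\qquad \lambda^{2n}\quad(n\ge1),\qquad \mu_n\quad(n\ge1),
\]
where
\begin{equation}\label{eq:bracket}
\tfrac53\lambda^{2n+1}<-\mu_n<\tfrac53\lambda^{2n-1}\qquad\text{for every }n\ge1.
\end{equation}
Moreover $-\mu_1<0.13$, and
\begin{equation}\label{eq:asym}
\mu_n=-\lambda^{2n-1}\bigl(1+O(0.73^n)\bigr).
\end{equation}
\end{maintheorem}

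In particular, the spectral radius of $D\mathcal R(g)$ on its stable subspace is exactly $\lambda^2$. For the three numerical eigenvalues above, $-\mu_n/\lambda^{2n-1}$ equals $0.3095$, $0.8985$ and $0.9966$.

\subsection{Main ideas of the proof}
By \eqref{eq:asym}, the small eigenvalues of $\Lop$ are close to those of $D$, although $M$ is not small.

Write $f=Mv$, and let $a\cdot f=\sum a_jf_jy^j$ denote termwise multiplication of Taylor coefficients at $0$. The equation $v=z\Lop v$ is equivalent to
\begin{equation}\label{eq:filter}
(I+M)v=a\cdot Mv,\qquad a_j=a_j(z)=\frac1{1-zd_j}.
\end{equation}
For $|z|\approx\lambda^{1-k}$, the sequence $a(z)$ is near $0$ for $j<k$ and near $1$ for $j>k$. So the right side of \eqref{eq:filter} is small well inside the unit disc.

The operator $I+M$ can be inverted near the attracting fixed point of $\varphi$. Iterating $\varphi$ then bounds $v$ on the image of a slit circle, and Cauchy's formula on this slit circle bounds the coefficients $f_j$. For $k\ge10$ this loop is a contraction. Thus \eqref{eq:filter} has no nonzero solution for a whole convex class of sequences $a$.

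Convexity lets us deform $a$ freely. Real deformations give sign changes of $\Psi$, and complex ones count its zeros. Five zeros are left over. One is $1/\delta$, and four traces locate the other four.

\section{Proof of the main theorem}

\subsection{The exclusion principle}
A \emph{filter} is a complex sequence $a=(a_j)_{j\ge0}$ such that $b=a-1$ satisfies $b_j=O(\lambda^j)$. The operator $v\mapsto b\cdot Mv$ is a bounded diagonal operator times $DM$. So
\[
\Delta(a)=\det\nolimits_{\mathcal H}(I-b\cdot M)
\]
is defined. It is continuous along segments of filters, and it is real for real $a$. We have
\begin{equation}\label{eq:factor}
\det(I-z\Lop)=\det(I-zD)\,\Delta(a(z)),\qquad
\Psi(z)=\Delta(a(z))\prod_{j\ \mathrm{even}}(1-zd_j).
\end{equation}
Put
\[
\eta_{\pm1}=\frac12,\qquad \eta_i=\frac{\lambda^i}{5/3-\lambda^i}\quad(i=0,2,3,\ldots),\qquad
\eta_{-i}=\frac{\lambda^i}{3/5-\lambda^i}\quad(i\ge2).
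\]
Let $\mathcal A_k(C)$ be the set of filters with $|a_{k+i}-\mathbf 1_{i\ge0}|\le C\eta_i$ for all $i\ge-k$. Let $\mathcal A_k$ be the set of real filters in $\mathcal A_k(1)$ with $0\le a_{k\pm1}\le1$. Both sets are convex.

\begin{proposition}[Exclusion principle]\label{prop}
Let $k\ge10$ be even.
\begin{enumerate}
\item[(i)] $\Delta(a)\ne0$ for all $a\in\mathcal A_k$.
\item[(ii)] There is an absolute constant $c>0$ such that $\Delta(a)\ne0$ for all $a\in\mathcal A_k(C)$, provided $1\le C\le c\cdot0.85^{-k}$.
\end{enumerate}
\end{proposition}
The proof is in Section~\ref{sec:excl}. We first deduce the theorem from it.

\subsection{Sign changes}
For even $k\ge10$ put $z_k=-\frac35\lambda^{1-k}$. Then $z_kd_{k+i}=\frac35(-\lambda)^i$, so $a(z_k)\in\mathcal A_k$.

Consider the filter equal to $0$ for $j\le k$, to $\frac12$ for $j=k+1$, and to $1$ for $j\ge k+2$. It lies in $\mathcal A_k\cap\mathcal A_{k+2}$. Hence the union of these classes is connected by segments. By Proposition~\ref{prop}(i), all the numbers $\Delta(a(z_k))$ have the same sign.

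At $z=z_k$ the last product in \eqref{eq:factor} has exactly $k/2$ negative factors. So $\Psi$ changes sign between $z_{2n+2}$ and $z_{2n}$ for every $n\ge5$. Choose one zero $1/\mu_n$ in each of these intervals. These $\mu_n$ satisfy \eqref{eq:bracket}.

\subsection{Counting}
On the circle $|z|=|z_k|$ we have $a(z)\in\mathcal A_k(4)$. For large $k$, Proposition~\ref{prop}(ii) lets us contract this loop of filters linearly to a point without meeting a zero of $\Delta$. So $\Delta(a(z))$ has winding number zero.

By \eqref{eq:factor}, $\Psi$ then has exactly $k/2$ zeros inside the circle, counted with multiplicity. We have already chosen $(k-10)/2$ of them. Therefore exactly five zeros of $\Psi$ remain in the whole plane, and one of them is $1/\delta$. Denote the reciprocals of the other four by $\mu_1,\ldots,\mu_4$.

On the circle $|zd_k-1|=\varepsilon\le1/10$ we have $a(z)\in\mathcal A_k(1/\varepsilon)$. For large $k$ we may take $\varepsilon=c^{-1}0.85^k$. The same homotopy shows that $\Psi$ has exactly one zero inside this circle. It is real by symmetry, so it is $1/\mu_{k/2}$. Since $0.85^2<0.73$, this proves \eqref{eq:asym}.

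\subsection{The four remaining eigenvalues}
Let $e_p$ be the elementary symmetric functions of the whole sequence $(-\mu_n)_{n\ge1}$. In Appendix~\ref{app:orbits} we obtain from \eqref{eq:trace}
\begin{equation}\label{eq:e}
e_1=0.1930388,\quad e_2=0.0092921,\quad e_3=8.924\cdot10^{-5},\quad e_4=1.44\cdot10^{-7}.
\end{equation}
The errors are below $10^{-7}$ in $e_1,e_2$ and below $10^{-8}$ in $e_3,e_4$.

Let $h_i$ be the complete symmetric functions of $(-\mu_n)_{n\ge5}$. By \eqref{eq:bracket},
\[
8.2\cdot10^{-5}<h_1<5.15\cdot10^{-4},\qquad 0\le h_i\le h_1^i.
\]
The polynomial $\Pi(x)=\prod_{n\le4}(x+\mu_n)=x^4-c_1x^3+c_2x^2-c_3x+c_4$ has coefficients $c_p=\sum_i(-1)^ie_{p-i}h_i$. Hence
\[
c_1\in[0.1925,0.1930],\qquad c_2\in[0.009192,0.009277],
\]
\[
10^5c_3\in[8.44,8.85],\qquad 10^7c_4\in[0.87,1.47].
\]
For all coefficients in these ranges we have the following bounds.
\[
\begin{array}{c|ccccc}
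x&0.13&\frac53\lambda^3&\frac53\lambda^5&\frac53\lambda^7&\frac53\lambda^9\\\midrule
\Pi(x)&>5\cdot10^{-6}&<-7\cdot10^{-6}&>3\cdot10^{-7}&<-10^{-8}&>4\cdot10^{-8}
\end{array}
\]
So $\Pi$ has one root in each of the four intervals, and \eqref{eq:bracket} holds for all $n$. The $\mu_n$ are therefore negative and distinct. The numbers $\delta$ and $\lambda^{2n}$ are positive and distinct. This completes the proof of Theorem~\ref{thm}.\qed

\section{Proof of the exclusion principle}\label{sec:excl}

\subsection{Two lemmas}
Write $\DD[c,d]$ for the closed disc with diameter $[c,d]$. Put
\[
R=2.2,\qquad \Gamma=\partial\DD[-R,R],\qquad \Gamma'=\partial\DD[-0.1,R],\qquad K=\{|x|\le0.904,\ \Re x\ge0\},
\]
\[
E_0=\DD[0.307,0.792],\qquad E=\DD[0.092,0.792],\qquad \ell(x)=\Re\frac1{0.792-x}.
\]
The discs $E_0$ and $E$ are the sets $\ell\ge\ell_0=1/0.485$ and $\ell\ge\ell_1=1/0.7$. We write $\|\cdot\|_\Gamma$ and $\|\cdot\|_{\Gamma'}$ for the $L^2$ norms with respect to normalized arc length.

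\begin{lemma}[Geometry]\label{lem:geom}
\begin{enumerate}
\item[(a)] On $K$ we have $|\varphi|\le0.967$, $|w|\le3.5$, $|w_2|\le4.82$ and $\varphi_2\in E$. On $E$ we have $|w|\le2.31$ and $\varphi\in E_0$.
\item[(b)] Let $1\le t\le R$ and $x=\varphi(t\pm i0)=\mp is$. Put $\vartheta=\log t/\log R$ and $\langle c,d\rangle=c^{1-\vartheta}d^{\vartheta}$. Then
\begin{gather*}
|g'(x)|\le2.6\sqrt{t-1},\qquad |x|\le\langle0.793,0.904\rangle,\qquad |\varphi(x)|\le\langle0.833,0.967\rangle,\\
|w(x)|\le\langle2.25,2.73\rangle,\qquad |w_2(x)|\le2.32\,t,\qquad \ell(\varphi_2(x))\ge\ell_0-0.947\,\vartheta\,(\ell_0-\ell_1).
\end{gather*}
\item[(c)] On $\Gamma$ we have $|\varphi|\le1.75$. Also $\|w\varphi^j\|_\Gamma\le N_j$, where $N_j=3.94\cdot1.483^j$ for $j\le8$ and $N_j=136\cdot1.75^{j-9}$ for $j\ge9$.
\item[(d)] Let $y\in\Gamma$ and $x=\varphi(y)$. If $\Re y\le0$, then $|x-1.05|^2\le0.755$. If $\Re y\ge0$ and $x\notin K$, then $\varphi(x)\in K$, $|w(x)|\le3.19$, and $|t-x|\ge0.226\,t^2$ for $1\le t\le R$.
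\item[(e)] $\varphi(\Gamma')\subset K$ and $\|w\|_{\Gamma'}\le2.72$.
\end{enumerate}
\end{lemma}

For a power series $u=\sum u_jy^j$ define the majorant
\[
A(r)=\sum_{j\ge0}\omega_j|u_j|r^j,\qquad \omega_0=1.5,\quad\omega_1=1.12,\quad\omega_j=1\ \ (j\ge2).
\]

\begin{lemma}[Local inversion]\label{lem:inv}
If $v$ and $u=v+Mv$ are analytic in the unit disc, then $\sup_{E_0}|v|\le1.9\,A(0.793)$.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:geom} and~\ref{app:inv}.

\subsection{Splitting the coefficients}
Suppose that $a\in\mathcal A_k$ and $\Delta(a)=0$. Then there is a nonzero $v\in\mathcal H$ such that
\[
v=b\cdot f,\qquad u:=v+f=a\cdot f,\qquad\text{where } f=Mv.
\]
Since $|\varphi|<3/2$ on the unit disc, $f$ is analytic there. As $b_j=O(\lambda^j)$, the function $v$ is analytic in $|x|<1/\lambda$. Hence $f$ is analytic in the disc $|y|<2.26$ slit along $[1,2.26)$, and it is continuous up to both sides of the slit.

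Cauchy's formula on the slit circle gives $f=\fc+\fo$, where
\[
\fc(y)=\frac1{2\pi i}\int_1^R\frac{f(t+i0)-f(t-i0)}{t-y}\,dt,\qquad
\fo(y)=\frac1{2\pi i}\int_\Gamma\frac{f(t)}{t-y}\,dt.
\]
Put $q=2+(k-10)/4$, and introduce the two quantities
\[
S=\max_{1\le t\le R}t^{-q}\,|v(\varphi(t\pm i0))|,\qquad F=\|f\|_\Gamma.
\]
Lemma~\ref{lem:geom}(b) and Bessel's inequality give
\begin{equation}\label{eq:coef}
|\fc_j|\le0.83\,S\,I_j,\qquad I_j=\int_1^R\sqrt{t-1}\;t^{q-j-1}dt,\qquad \sum_j|\fo_j|^2R^{2j}\le F^2.
\end{equation}

Let $\alpha_j$ and $\beta_j$ be the suprema of $|a_j|$ and $|b_j|$ over $\mathcal A_k$. For $j=k+i$ they are
\[
\alpha_j=\mathbf 1_{i\ge0}+\eta_i,\qquad \beta_j=\mathbf 1_{i<0}+\eta_i,
\]
except that $\alpha_{k+1}=\beta_{k-1}=1$. For the constant term we use $u_0=a_0v(0)/b_0$ and $|v(0)|\le S$. For the other terms we use \eqref{eq:coef}. This gives $A(r)\le A'(r)S+A''(r)F$, where
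\[
A'(r)=\frac{1.5\,\alpha_0}{1-\alpha_0}+0.83\sum_{j\ge1}\omega_j\alpha_jI_jr^j,\qquad
A''(r)=\Bigl(\sum_{j\ge1}\omega_j^2\alpha_j^2(r/R)^{2j}\Bigr)^{1/2}.
\]

\subsection{Closing the loop}
We now bound $S$ and $F$ in terms of themselves. Put
\[
m_0=1.9\,A(0.793),\qquad m_1=A(0.793)+2.31\,m_0.
\]
By Lemma~\ref{lem:inv}, $|v|\le m_0$ on $E_0$. From $v=u-w\,(v\circ\varphi)$ and Lemma~\ref{lem:geom}(a), $|v|\le m_1$ on $E$. Applying the same relation twice gives, on $K$,
\begin{equation}\label{eq:two}
v=u-w\,(u\circ\varphi)+w_2\,(v\circ\varphi_2).
\end{equation}
Therefore
\begin{equation}\label{eq:V}
\sup_K|v|\le V:=A(0.904)+3.5\,A(0.967)+4.82\,m_1.
\end{equation}

\emph{The slit.} Let $x=\varphi(t\pm i0)$. The three-lines theorem in the variable $1/(0.792-x)$, with Lemma~\ref{lem:geom}(b), gives
\[
|v(\varphi_2(x))|\le m_0(m_1/m_0)^{0.947\vartheta}.
\]
Insert this and the other bounds of Lemma~\ref{lem:geom}(b) in \eqref{eq:two}. Since $\log A(r)$ is convex in $\log r$, the resulting bound for $t^{-q}|v(x)|$ is convex in $\vartheta$. It is therefore largest at an endpoint, and $S\le\max(S_0,S_1)$, where
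\begin{equation}\label{eq:S}
\begin{aligned}
S_0&=A(0.793)+2.25\,A(0.833)+2.32\,m_0,\\
S_1&=R^{-q}\bigl(A(0.904)+2.73\,A(0.967)+2.32\,R\,m_0^{0.053}m_1^{0.947}\bigr).
\end{aligned}
\end{equation}

\emph{The circle.} In the disc $|x|<R$ we have $v=b\cdot\fc+a\cdot\fo-\fo$. We claim that on $\varphi(\Gamma)$
\begin{equation}\label{eq:L}
|v|\le|b\cdot\fc|+|a\cdot\fo|+L,\qquad L=\max\bigl(4.16\,V,\ 3.19\,V+3.22\,R^{q-2}S\bigr).
\end{equation}

The function $\fo$ is analytic inside $\Gamma'$. The function $\fc$ is analytic outside $\Gamma'$ and vanishes at infinity. Both have at worst a logarithmic singularity at $R$. They are therefore orthogonal in $L^2(\Gamma')$, and Lemma~\ref{lem:geom}(e) gives
\[
\|\fo\|_{\Gamma'}\le\|f\|_{\Gamma'}\le2.72\,V.
\]
Now let $x=\varphi(y)$ with $y\in\Gamma$. If $\Re y\le0$, the reproducing kernel of the Hardy space and Lemma~\ref{lem:geom}(d) give
\[
|\fo(x)|\le2.72\,V\,(1-0.755/1.15^2)^{-1/2}\le4.16\,V.
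\]
If $x\in K$, then \eqref{eq:L} follows from \eqref{eq:V}. In the remaining case, Lemma~\ref{lem:geom}(d) gives $|f(x)|\le3.19\,V$ and
\[
|\fc(x)|\le\frac{0.83\,R^{q-2}S}{0.226}\int_1^R\sqrt{t-1}\,dt\le3.22\,R^{q-2}S.
\]
Since $\fo=f-\fc$, this proves \eqref{eq:L}.

Multiply \eqref{eq:L} by $|w(y)|$ and take the norm on $\Gamma$. By \eqref{eq:coef} and Lemma~\ref{lem:geom}(c),
\begin{equation}\label{eq:F}
F\le B'S+B''F+3.94\,L,
\end{equation}
where
\[
B'=0.83\sum_{j\ge0}\beta_jI_jN_j,\qquad B''=\Bigl(\sum_{j\ge0}\alpha_j^2N_j^2R^{-2j}\Bigr)^{1/2}.
\]

\subsection{The case $k=10$}
Here $q=2$, and the integrals $I_0,\ldots,I_{12}$ are elementary. They are at most
\[
1.508,\ 0.877,\ 0.530,\ 0.333,\ 0.220,\ 0.151,\ 0.109,\ 0.0809,\ 0.0626,\ 0.05,\ 0.0409,\ 0.0342,\ 0.0291.
\]
For the tails we use $I_j\le I_{12}$ for $j\ge12$, and $\eta_i\le0.106\lambda^{i-2}$ for $i\ge2$. The substitution $t=1/(1-\tau)$ and the inequality of the means also give
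\[
\sum_{j\ge11}I_jr^j\le r^{11}\int_0^1\frac{\tau^{1/2}(1-\tau)^{15/2}}{1-r+r\tau}\,d\tau\le\frac{r^{11}}{17\sqrt{r(1-r)}}.
\]
Summation yields $B'\le69$, $B''\le0.273$, and the following upper bounds.
\[
\begin{array}{c|cccc}
r&0.793&0.833&0.904&0.967\\\midrule
A'(r)&0.0287&0.0466&0.115&0.297\\
10^4A''(r)&3.63&4.54&7.30&11.7\\
A'(r)+220A''(r)&0.109&0.147&0.276&0.555
\end{array}
\]
As $v\ne0$, we have $S>0$. Normalize $v$ so that $\max(S,F/220)=1$. Then
\[
m_0\le0.208,\qquad m_1\le0.59,\qquad V\le5.07,\qquad L\le21.1.
\]
Now \eqref{eq:S} and \eqref{eq:F} give
\[
S_0\le0.93,\qquad S_1\le0.96,\qquad F\le69+60.1+83.2<0.97\cdot220.
\]
This contradicts the normalization.

\subsection{From $k$ to $k+2$}
For general $k$, normalize by $\max(S,F/F_k)=1$, where $F_k=220\cdot4.55^{(k-10)/2}$.

When $k$ increases by $2$, the exponent $q$ increases by $\frac12$. The new $I_{j+2}$ is at most the old $I_j$, and the new $I_j$ is at most $\sqrt R$ times the old one. The sequences $\alpha$ and $\beta$ are shifted by two places. For $j\le2$, the new $\alpha_j$ is at most $\lambda^2$ times the old one, and $\beta_j$ does not increase.

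Compare each new term either with the old term of the same index or with the old term two places lower. Then $A'(r)$, $A''(r)$, $B'$ and $B''$ are multiplied by at most, respectively,
\[
r^2+\lambda^2\sqrt R,\qquad \sqrt{(r/R)^4+\lambda^4},\qquad 1.75^2+\sqrt R<4.55,\qquad \sqrt{(1.75/R)^4+\lambda^4}<1.
\]
Hence $A'(r)+F_kA''(r)$ does not increase for $r\le0.833$. For $r\le0.967$ it is multiplied by at most $1.18$, which is less than $\sqrt R$. So the bounds for $S_0$, $S_1$ and $F/F_k$ do not increase, and the contradiction persists. This proves (i).

\subsection{Large $k$}
For $a\in\mathcal A_k(C)$, inequalities \eqref{eq:S} and \eqref{eq:F} remain valid, with $\alpha_j,\beta_j$ now the suprema over this class. Indeed only absolute values were used, and $\alpha_0<\frac12$ if $c$ is small.

Since $I_j=O(R^{\max(q-j,0)})$, summing geometric series gives, at the four radii above,
\begin{gather*}
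A'(r)=O(Cr^k),\qquad A''(r)=O\bigl(Ck\max(\lambda,r/R)^k\bigr),\\
B'=O(C\,1.75^k),\qquad B''=O\bigl(C(1.75/R)^k\bigr).
\end{gather*}
Normalize by $\max(S,F/2.1^k)=1$. Then $A(0.833)=O(C\,0.85^k)$ and $A(0.967)=O(C)$, while $R^{-q}=O(0.83^k)$. Hence $S_0$, $S_1$ and $F/2.1^k$ are all $O(C\,0.85^k)$. For small $c$ this is a contradiction, which proves (ii).\qed

\appendix

\section{The inverse branch}\label{app:geom}

\subsection{Consequences of the Herglotz property}
By (F2) there is a positive measure $\nu$ on $[-\lambda,\lambda^2]$ such that
\[
U(y)=t_0-y\int\frac{d\nu(\tau)}{1-\tau y}=(1-y)\int\frac{d\nu(\tau)}{(1-\tau)(1-\tau y)}.
\]
From \eqref{eq:G}, $t_0=0.692835$, and the first moments of $\nu$ are $\nu_0=0.741558$, $\nu_1=-0.061378$, $\nu_2=0.015443$. We use five elementary facts.

(H1) By the Schwarz lemma, $U$ maps $\DD[c,d]$ into $\DD[U(d),U(c)]$. The same holds for $\varphi$ when $d<1$. In particular, $U$ maps $\DD[-R,R]$ into $\DD[-0.755,3.058]$. It maps the disc $|y|\le2.264$ into $\mathcal D=\DD[-0.8,3.2]$.

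(H2) If $0\le\Re y\le R$, then $|U(y)|\le t_0|1-y|$. Indeed $|1-\tau y|\ge1-\tau\Re y$. The function $U(y)/(1-y)$ is convex on $[0,R]$, and it is smaller at $R$ than at $0$.

(H3) On a circle $|y|=\sigma<1/\lambda$, the function $\Re U(y)$ decreases as $\Re y$ increases. Moreover
\[
\tau-\lambda^2\sigma^2\tau^2\le\frac{\tau}{1+\tau^2\sigma^2}\le\tau+\frac{\sigma\tau^2}2.
\]
Integrating this, we get $\Re U(iR)\le0.48$ and
\[
\Re U(i\sigma)\ge p(\sigma):=0.6928-0.0614\,\sigma^2-0.00247\,\sigma^4.
\]

(H4) We have $|U'(i\sigma)|\ge-\Re U'(i\sigma)\ge\nu_0-3\nu_2\sigma^2$. Together with (H2), this gives
\[
|w(i\sigma)|\le2.245\,\frac{(1+\sigma^2)^{1/4}}{1-\sigma^2/16}\qquad(|\sigma|\le R).
\]

(H5) Let $x=\sqrt t$. The condition that $x$ lies in a given disc centred on the positive axis has the form $|t|+\text{const}\le\text{const}\cdot\Re x$. Here $\Re x=\sqrt{(|t|+\Re t)/2}$. This is a concave function of $|t|$ along vertical lines and along circles centred on the positive axis. It is monotone in $\Re t$ along circles centred at $0$. So, for the regions below, it suffices to check the condition at the corners and at the real boundary points.

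\subsection{Two bounds on $\mathcal D$}
Put $t=1.2+2Z$ and $P(t)=(1-G(t))/t$. Then
\begin{align*}
P&=1.36927-0.30892Z-0.06026Z^2+0.02290Z^3-0.00282Z^4-0.00021Z^5+\cdots,\\
-G'&=1.18392-0.69015Z-0.13958Z^2+0.08481Z^3-0.01473Z^4-0.00068Z^5+\cdots.
\end{align*}
For $Z=e^{i\phi}$ we have $|t|\le2.36+1.2\cos\phi$ and
\[
|G'|^2\le1.913-1.468\cos\phi-0.444\cos2\phi+0.222\cos3\phi-0.034\cos4\phi.
\]
The product of these two trigonometric polynomials has maximum below $5.8$. Its Poisson integral at $Z=(t_0-1.2)/2$ is below $3.88$. The function $|t||G'(t)|^2$ is subharmonic, and $|w|^2=4|U||G'(U)|^2$. The maximum principle and Littlewood's subordination principle therefore give
\begin{equation}\label{eq:wb}
|w(y)|\le4.82\quad(|y|\le2.264),\qquad \|w\|_\Gamma\le3.94.
\end{equation}

Next, division of power series gives
\begin{multline*}
-G'(1+G/5)P^{-5}=0.2143+0.0003Z+0.0151Z^2-0.0051Z^3-0.0041Z^4\\
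-0.0043Z^5-0.0029Z^6-0.0016Z^7-0.0008Z^8-0.0004Z^9+\cdots.
\end{multline*}
The moduli of these ten coefficients total less than $0.25$. The remainder is below $0.005$ on $\mathcal D$, as one sees on multiplying it by $P^5$ and using $|P|>0.97$. Since $U=(1-y)/P(U)$, it follows from Parseval's identity that
\begin{equation}\label{eq:N9}
\|w\varphi^9\|_\Gamma\le0.51\,\Bigl\|\frac{(1-y)^5}{1+y/5}\Bigr\|_\Gamma\le0.51\cdot266<136.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:geom}}
(a) By (H2), $|U|\le0.934$ on $K$. By \eqref{eq:G}, $|G'(t)|\le1.81$ for $|t|\le0.934$. This bounds $\varphi$ and $w$. The bound for $w_2$ follows from \eqref{eq:FE} and \eqref{eq:wb}.

For $x\in K$, the point $-x/\lambda$ lies in the left half of the disc $|y|\le2.264$. By (H1) and (H3), $U$ maps this half-disc into
\[
\Sigma=\{t\in\mathcal D:\Re t\ge0.31\}.
\]
The corners of $\Sigma$ have $|t|=1.8177$ and $\Re\sqrt t=1.0314$, and its real boundary points are $0.31$ and $3.2$. At all of them $\lambda\sqrt t\in E$. So $\varphi_2(K)\subset E$ by (H5) and \eqref{eq:FE}.

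Finally, $\varphi(0.092)=0.7907$ and $\varphi(0.792)=0.3707$, so $\varphi(E)\subset E_0$ by (H1). On $E_0$ we have $|g'|\le2.31$ by the expansion \eqref{eq:Q} below.

(b) Here $t=G(-s^2)$, so $s\le0.869$ and $t\ge1+1.5276s^2$. This gives the bound for $|x|$. The ratio $|g'(x)|/\sqrt{t-1}$ equals $2|G'(-s^2)|P(-s^2)^{-1/2}$, which increases from $2.47$ to less than $2.6$.

Substitute $s^2\le(t-1)/1.5276$ in (H2) and (H4). The resulting bounds for $|\varphi(x)|$ and $|w(x)|$ are log-convex in $\log t$. So they need only be checked at $t=1$ and $t=R$, where they hold.

Now put $\sigma=s/\lambda\le2.175$, so that $t\ge1+0.2438\sigma^2$. The bound for $w_2$ follows from \eqref{eq:FE}, (H4) and the elementary inequality
\[
2.245(1+\sigma^2)^{1/4}\le2.32\,(1+0.2438\sigma^2)(1-\sigma^2/16)\qquad(\sigma^2\le4.74).
\]

For the last bound, let $\ell_*(\sigma)$ be the minimum of $\ell(\lambda\sqrt{t'})$ over the set
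\[
|t'|\le t_0\sqrt{1+\sigma^2},\qquad \Re t'\ge p(\sigma).
\]
By (H2) and (H3), $\ell(\varphi_2(x))\ge\ell_*(\sigma)$. By (H5), $\ell_*$ is an explicit elementary function. It suffices to show that
\[
\ell_*(\sigma)\ge\ell_{**}(\sigma):=\ell_0-0.76\log(1+0.2438\sigma^2).
\]
Both sides decrease, and $\ell_*(0.75)>\ell_0$. On $[0.75,2.175]$, take a grid of mesh $0.05$. The value of $\ell_*$ at the right end of each cell exceeds that of $\ell_{**}$ at the left end. Sample values are as follows.
\[
\begin{array}{c|ccccccc}
\sigma&0.75&1&1.25&1.5&1.75&2&2.175\\\midrule
\ell_*&2.080&2.007&1.918&1.817&1.709&1.596&1.517\\
\ell_{**}&1.964&1.896&1.817&1.730&1.638&1.545&1.479
\end{array}
\]

(c) By (H1), $|\varphi|^2\le3.058$ on $\Gamma$. The cases $j=0$ and $j=9$ are \eqref{eq:wb} and \eqref{eq:N9}. H\"older's inequality gives the intermediate cases, and $|\varphi|\le1.75$ gives the rest.

(d) If $\Re y\le0$, then $x^2\in\Sigma$, and (H5) gives $|x-1.05|^2\le0.755$.

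Let $\Re y\ge0$. Then $|x|^2\le1.675$ by (H2), and $\Re x^2\le0.48$ by (H3). Hence
\[
|t-x|\ge\frac{t^2-0.48}{t+1.3}\ge0.226\,t^2\qquad(1\le t\le R).
\]
If also $x\notin K$, then $x^2$ lies in the part of $\DD[-0.755,3.058]$ where the modulus is between $0.817$ and $1.675$. By (H5), $|1-x|\le1.167$. So $|U(x)|\le0.81$ by (H2). Thus $\varphi(x)\in K$, and $|w(x)|\le2\cdot0.9\cdot1.77<3.19$.

(e) Since $U(-0.1)=0.7676$, (H1) gives $|U|\le0.768$ on and inside $\Gamma'$. So $|\varphi|\le0.877$ there. The centre of $\Gamma'$ is mapped to $U(1.05)=-0.033$. The Poisson integral of $|G'|^2$ over $|t|=0.768$, at this point, is below $1.55^2$. By subordination, $\|w\|_{\Gamma'}\le2\cdot0.877\cdot1.55<2.72$.\qed

\section{Inversion at the fixed point}\label{app:inv}

We prove Lemma~\ref{lem:inv}. Let $x_*=0.549305$ be the fixed point of $\varphi$, and let $m=1/g'(x_*)=-0.624535$. By \eqref{eq:G},
\begin{equation}\label{eq:Q}
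g(x_*+\zeta)=x_*+m^{-1}\zeta Q(\zeta),\quad Q=1+0.8144\zeta-0.1931\zeta^2-0.1273\zeta^3-0.0353\zeta^4+\cdots.
\end{equation}
We work in the Banach algebra of series in $\xi=y-x_*$ with the norm $\|\sum c_i\xi^i\|=\sum|c_i|r^i$, where $r=0.243$. This norm dominates the supremum on $E_0$.

The series $\zeta=\varphi(x_*+\xi)-x_*$ solves $\zeta=m\xi/Q(\zeta)$. On the ball $\|\zeta\|\le0.18$ we have $\|Q-1\|\le0.1537$, so the right side maps this ball into itself. Iteration converges coefficientwise. Hence $\|\zeta\|\le0.18$ and $\|Q^{-1}-1\|\le0.182$.

Put $\Xi=(Q+\zeta Q')/Q^2$. Since $Q+\zeta Q'-Q^2=-0.857\zeta^2+0.060\zeta^3+\cdots$, we have $\|\Xi-1\|\le0.04$. Moreover
\[
M\xi^l=m^{l-1}\xi^l\,\Xi\,Q^{2-l}.
\]
Thus $I+M$ is triangular, with diagonal entries $1+m^{l-1}$. Let $o_l$ be the norm of the off-diagonal part of $M\xi^l$, divided by $r^l$. For $l\ge2$,
\[
o_l\le|m|^{l-1}\bigl(1.04\cdot1.182^{l-2}-1\bigr).
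\]
So $o_2\le0.025$, $o_3\le0.09$, and $o_l\le0.111$ for $l\ge4$. Also $o_1=\|\zeta Q'/Q\|\le0.191$. In $M1$, the term in $\xi$ has norm at most $0.396$, and the higher terms have norm at most $0.109$.

For $l\ge4$ we have $1+m^{l-1}\ge0.7564$. So $I+M$ is invertible on series of order at least $4$, and its inverse has norm at most $1.55$ there. Put $\kappa_l=r^{-l}\|(I+M)^{-1}\xi^l\|$. Back substitution gives, in turn,
\[
\kappa_l\le1.55\ \ (l\ge4),\qquad\kappa_3\le0.82,\qquad\kappa_2\le2.77,\qquad\kappa_1\le0.77,\qquad\kappa_0\le2.68.
\]
Expand $y^j=(x_*+\xi)^j$ and put $\rho=r/x_*$. Then
\[
\|(I+M)^{-1}y^j\|\le1.9\,(x_*+r)^j+x_*^j\Bigl(0.78-1.13\,j\rho+0.87\tbinom j2\rho^2-1.08\tbinom j3\rho^3\Bigr).
\]
The bracket equals $0.78$ for $j=0$, is below $0.281$ for $j=1$, and is negative for $j\ge2$. So the right side is at most $1.9\,\omega_j\,0.793^j$. Multiplying by $|u_j|$ and summing over $j$ proves the lemma.\qed

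\section{The first four traces}\label{app:orbits}

The constant words have $\Lambda_1=-1/\lambda$ and $\Lambda_2=1/\lambda^2$. Up to cyclic shift, every other primitive word of length at most four has the form $1^i2^l$. Its orbit is the solution in $[0.75,1]^l$ of
\[
g(x_1)=-\lambda x_2,\quad\ldots,\quad g(x_{l-1})=-\lambda x_l,\quad g(x_l)=(-\lambda)^{i+1}x_1.
\]
Its multiplier is $\Lambda=(-\lambda)^{-i-l}g'(x_1)\cdots g'(x_l)$. The orbit is the fixed point of a contraction, so the residuals of an approximate solution bound its error. Evaluation of \eqref{eq:G} gives the following table.
\[
\begin{array}{l|l|r}
\text{word}&x_1,\ldots,x_l&\Lambda\\\midrule
12&0.77582879264&-13.3698768790\\
112&0.85646180238&35.886950967\\
122&0.96161707622,\ 0.76183809381&-81.008962761\\
1112&0.82298907458&-87.409121050\\
1122&0.97750175520,\ 0.85983022089&222.899012688\\
1222&0.99380033084,\ 0.96121926865,\ 0.75939483851&-504.636468498
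\end{array}
\]
The first multiplier is correct to $10^{-10}$ and the others to $2\cdot10^{-9}$. The power sums
\[
\pi_p=\sum_{n\ge1}(-\mu_n)^p=(-1)^p\Bigl(\Tr\Lop^p-\frac1{1-\lambda^{2p}}-\delta^p\Bigr)
\]
are then, by \eqref{eq:trace},
\[
\pi_1=0.193038758,\quad\pi_2=0.018679736,\quad\pi_3=0.002079900,\quad\pi_4=0.000244580.
\]
The errors are at most $10^{-9}$, $10^{-9}$, $1.3\cdot10^{-8}$ and $3\cdot10^{-8}$. Newton's identities give \eqref{eq:e}.

\begin{remark}
There is an independent check, which the proof does not use. Take the numerical values of $\mu_1,\mu_2,\mu_3$ from \cite{Va}, and put $\mu_n=-\lambda^{2n-1}$ for $n\ge4$. This reproduces $\pi_1$ to $10^{-6}$, and $\pi_2,\pi_3,\pi_4$ to $3\cdot10^{-9}$.
\end{remark}

\end{document}
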